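\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3.2cm,vmargin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\xd}{x^\dag}
\newcommand{\tr}{\tilde r}

\title{Short Proofs of the Optimal Convergence Rates Results\\
for Linear Inverse Problems in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albani, Elbau, de Hoop, and Scherzer showed that the convergence rate of a spectral
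regularisation method for exact data, its rate for noisy data, and the decay of the spectral
tail of the solution determine each other. We give a short proof of this result under their
hypotheses, one of which we do not need. The converse for noisy data is obtained by rescaling
one spectral piece of the exact data, which turns the error into the integral of a single
square. The rate for exact data, and the characterisations by variational inequalities and by
approximate source conditions, come from one layer-cake estimate.
\end{abstract}

\section{Introduction}

Consider the equation $Lx=y$, where $L:X\to Y$ is a bounded linear operator between real Hilbert
spaces and $y\in\mathcal R(L)$, and write $\xd$ for its solution of minimal norm. A spectral
regularisation method recovers $\xd$ from data $\tilde y$ with $\|\tilde y-y\|\le\delta$ by
\begin{equation}\label{eq:reg}
x_\alpha(\tilde y)=r_\alpha(L^*L)L^*\tilde y,\qquad\alpha>0.
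\end{equation}
The model case is Tikhonov regularisation, where $r_\alpha(\lambda)=(\alpha+\lambda)^{-1}$.

For this case and for H\"older rates, Neubauer~\cite{Neu} characterised the speed of convergence
by the decay of the spectral projections of $\xd$. The main result of Albani, Elbau, de Hoop,
and Scherzer~\cite{AEHS} extends this to general methods and general rates. It has two parts:
the rate for exact data is equivalent to a spectral decay \cite[Proposition~2.3]{AEHS}, and it
is equivalent to a rate for noisy data under the best choice of $\alpha$
\cite[Proposition~3.3]{AEHS}.

The hard step is the passage from noisy to exact data. In~\cite{AEHS}, a parameter
$\alpha_\delta$ is defined by an implicit equation, a perturbation is built from the spectral
measure of $LL^*$, two degenerate cases are treated separately, and the resulting estimate is
carried into each gap of the spectrum from both ends. Bo\c t, Dong, Elbau, and
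Scherzer~\cite{BDES} extended the theory to non-monotone error functions, which we do not
consider. Hohage and Weidling \cite[Theorem~4.1]{HW} gave a short argument for the weaker
converse in which $\alpha$ is chosen before the noise. To exchange the two choices, they need a
further construction with the polar decomposition and the multiplication operator form of the
spectral theorem \cite[Lemma~4.2]{HW}. Moreover, their argument (we refer to the arXiv version)
bounds $\|r_\alpha(L^*L)L^*\|$ from below by evaluating at $\lambda=\alpha$, which presupposes
spectrum near $\alpha$. The result of~\cite{AEHS} allows arbitrary gaps, and these do matter,
see Example~\ref{ex:noisy}.

We test the method only on data of the form
\[ \tilde y=y-tLE_I\xd,\qquad t\ge0, \]
where $E_I$ is the spectral projection of $L^*L$ for an interval $I$. For $I=(0,\lambda]$ and
$t=1$, the lower part of the solution is erased from the data, and no choice of $\alpha$ can
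restore it. Under the hypothesis used for exact data, this observation already yields the
converse. The choice $I=(\lambda,2\lambda]$ gives the remaining cases, among them the saturation
rate. We need no implicit parameter, no continuity in $\alpha$, no spectral theory of $LL^*$, and
no expansion of the error into bias, noise, and a cross term.

The ingredients have precedents. Perturbations localised in the spectrum are used
in~\cite{AEHS}, following~\cite{Neu}, and Plato~\cite{Pla} builds the perturbation from the
solution for Lavrentiev's method. The truncated solution $\xd-E_{[0,\lambda]}\xd$ serves as a
test element for a variational source condition in \cite[Theorem~3.1]{HW}. The layer-cake
estimate is the classical argument for Kolmogorov's inequality, and Andreev
\cite[Section~2]{And} applied it to spectral measures in the case of power functions. Our
contribution is the direct proof of the noisy converse through Lemma~\ref{le:test}, together with
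a form of the layer-cake estimate that covers all methods and rates at once.

We prove the two parts of the main result in Section~\ref{se:exact} and Section~\ref{se:noisy}.
The two further equivalences \cite[Propositions~4.1 and~5.3]{AEHS} follow in
Section~\ref{se:var} and Section~\ref{se:dist}. The proofs use only the spectral theorem for
$L^*L$ and elementary integration theory.

\section{Rates for Exact Data}\label{se:exact}

Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense. We work with the
methods of \cite[Definition~2.1]{AEHS}, omitting the requirement of continuity in $\alpha$.

\begin{definition}\label{de:gen}
Let $r_\alpha:[0,\infty)\to[0,\infty)$, $\alpha>0$, be continuous functions, and put
\[ q_\alpha(\lambda)=\lambda r_\alpha(\lambda),\qquad
   \tr_\alpha(\lambda)=(1-q_\alpha(\lambda))^2. \]
The family $(r_\alpha)_{\alpha>0}$ is a \emph{generator} if, for some $\rho,\tilde\rho\in(0,1)$,
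\begin{enumerate}
\item $r_\alpha(\lambda)\le\min\{1/\lambda,\ \rho/\sqrt{\alpha\lambda}\}$ for all
      $\alpha,\lambda>0$,
\item $\tr_\alpha(\lambda)$ is decreasing in $\lambda$ and increasing in $\alpha$, and
\item $\tr_\alpha(\alpha)<\tilde\rho$ for all $\alpha>0$.
\end{enumerate}
\end{definition}

By (i), we have $0\le q_\alpha\le1$. With $\kappa=1-\sqrt{\tilde\rho}\in(0,1)$, the three
conditions also give
\begin{equation}\label{eq:q}
q_\alpha(\lambda)\le\rho\quad\text{for }\lambda\le\alpha,\qquad\qquad
q_\alpha(\lambda)\ge\kappa\quad\text{for }\lambda\ge\alpha.
\end{equation}

\begin{notation}
We fix $L$, $y$, $\xd$ as in the introduction and a generator, and define $x_\alpha$
by~\eqref{eq:reg}. Let $E$ be the spectral measure of $L^*L$ and $m(I)=\|E_I\xd\|^2$. As $\xd$
is orthogonal to $\mathcal N(L)$, we have $m(\{0\})=0$, and we regard $m$ as a finite measure on
$(0,\infty)$. The spectral tail and the squared error for exact data are
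\[ e(\lambda)=\|E_{[0,\lambda]}\xd\|^2=m((0,\lambda]),\qquad
   b(\alpha)=\|x_\alpha(y)-\xd\|^2=\int\tr_\alpha\dd m. \]
\end{notation}

The following estimate replaces all the integrations by parts in~\cite{AEHS}.

\begin{lemma}\label{le:cake}
Let $f:(0,\infty)\to[0,1]$ be decreasing and $\mu\in(0,1)$. If $e(\lambda)f^\mu(\lambda)\le B$
for all $\lambda>0$, then $\int f\dd m\le B/(1-\mu)$.
\end{lemma}

\begin{proof}
For $t\in(0,1)$, the set $\{f>t\}$ is empty or an interval with left end point $0$. In the
latter case, its measure is the supremum of $e$ over this interval, where $e\le Bt^{-\mu}$. Hence
\[ \int f\dd m=\int_0^1m(\{f>t\})\dd t\le\int_0^1Bt^{-\mu}\dd t=\frac B{1-\mu}.\qedhere \]
\end{proof}

\begin{proposition}[{\cite[Proposition~2.3]{AEHS}}]\label{pr:exact}
Let $\varphi:(0,\infty)\to(0,\infty)$ be increasing and suppose that, for some $\mu\in(0,1)$ and
$A>0$,
\begin{equation}\label{eq:qual}
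\varphi(\lambda)\tr_\alpha^\mu(\lambda)\le A\varphi(\alpha)\quad\text{for all }\alpha,\lambda>0.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item For some $C>0$, we have $b(\alpha)\le C\varphi(\alpha)$ for all $\alpha>0$.
\item For some $\tilde C>0$, we have $e(\lambda)\le\tilde C\varphi(\lambda)$ for all $\lambda>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:q}, $\tr_\alpha\ge(1-\rho)^2$ on $(0,\alpha]$. So
$(1-\rho)^2e(\alpha)\le b(\alpha)$, and (i) implies (ii). If (ii) holds, then
$e\,\tr_\alpha^\mu\le A\tilde C\varphi(\alpha)$ by~\eqref{eq:qual}, and Lemma~\ref{le:cake} gives
(i) with $C=A\tilde C/(1-\mu)$.
\end{proof}

\begin{example}\label{ex:exact}
For Tikhonov regularisation, $\tr_\alpha(\lambda)=\alpha^2/(\alpha+\lambda)^2$. Thus
\eqref{eq:qual} holds with $A=1$ whenever $\varphi$ is increasing and
$\varphi(\alpha)/\alpha^{2\mu}$ is decreasing. This covers the H\"older rates
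$\varphi(\alpha)=\alpha^{2\nu}$, $\nu\in(0,1)$, with $\mu=\nu$. With $\mu=\frac12$, it covers the
logarithmic rates $\varphi(\alpha)=|\log\alpha|^{-\nu}$, $\nu>0$, continued by a constant for
$\alpha\ge\exp(-\nu)$.
\end{example}

\section{Rates for Noisy Data}\label{se:noisy}

For noisy data, the quantity of interest is
\[ w(\delta)=\sup_{\|\tilde y-y\|\le\delta}\ \inf_{\alpha>0}\|x_\alpha(\tilde y)-\xd\|^2,
   \qquad\delta\ge0, \]
which is an increasing function of $\delta$. We begin with two lower bounds.

\begin{lemma}\label{le:test}
For every $\lambda>0$, we have
\begin{align}
w\big(\sqrt{\lambda e(\lambda)}\big)&\ge e(\lambda),\label{eq:erase}\\
w\big(\sqrt{2\lambda b(\lambda)}\big)&\ge\kappa^2b(\lambda)
\qquad\text{if }e(2\lambda)>e(\lambda).\label{eq:window}
\end{align}
\end{lemma}

\begin{proof}
For a bounded interval $I\subset(0,\infty)$ and $t\ge0$, let $\tilde y=L(\xd-tE_I\xd)$. Then
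$x_\alpha(\tilde y)=q_\alpha(L^*L)(\xd-tE_I\xd)$, so that
\[ \|\tilde y-y\|^2\le t^2m(I)\sup I,\qquad
   \|x_\alpha(\tilde y)-\xd\|^2=\int\big(1-q_\alpha+tq_\alpha\mathbf 1_I\big)^2\dd m. \]
Both $1-q_\alpha$ and $tq_\alpha\mathbf 1_I$ are non-negative.
\begin{itemize}
\item Take $I=(0,\lambda]$ and $t=1$. For every $\alpha$, the integrand equals $1$ on $I$. This
proves~\eqref{eq:erase}.
\item Take $I=(\lambda,2\lambda]$ and $t^2=b(\lambda)/m(I)$. If $\alpha\ge\lambda$, the integrand
is at least $\tr_\alpha\ge\tr_\lambda$ everywhere. If $\alpha\le\lambda$, it is at least
$t^2\kappa^2$ on $I$, by~\eqref{eq:q}. In both cases the integral is at least
$\kappa^2b(\lambda)$. This proves~\eqref{eq:window}.\qedhere
\end{itemize}
\end{proof}

To an increasing function $\varphi:(0,\infty)\to(0,\infty)$ we associate
\[ \tilde\varphi(\alpha)=\sqrt{\alpha\varphi(\alpha)},\qquad
   \psi(\delta)=\frac{\delta^2}{\tilde\varphi^{-1}(\delta)}. \]
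Here $\tilde\varphi^{-1}(\delta)=\sup\{\alpha>0\mid\tilde\varphi(\alpha)\le\delta\}\in(0,\infty)$.
This is the usual inverse if $\varphi$ is continuous; as in~\cite{BDES}, a generalised inverse
allows $\varphi$ to have jumps.

\begin{proposition}[{cf.\ \cite[Proposition~3.3]{AEHS}}]\label{pr:noisy}
Let $\varphi:(0,\infty)\to(0,\infty)$ be increasing with
\begin{equation}\label{eq:hom}
\varphi(\gamma\alpha)\le g(\gamma)\varphi(\alpha)\quad\text{for all }\alpha,\gamma>0
\end{equation}
for some function $g:(0,\infty)\to(0,\infty)$. Suppose that \eqref{eq:qual} holds or that, for
some $C>0$,
\begin{equation}\label{eq:ratio}
\tr_\alpha(\lambda)\le C\,\frac{\varphi(\alpha)}{\varphi(\beta)}\,\tr_\beta(\lambda)
\quad\text{for all }0<\alpha\le\beta\le\lambda.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item For some $c>0$, we have $w(\delta)\le c\psi(\delta)$ for all $\delta>0$.
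\item For some $\tilde c>0$, we have $b(\alpha)\le\tilde c\varphi(\alpha)$ for all $\alpha>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii). We use the standard bound
$\|r_\alpha(L^*L)L^*\|^2\le\sup_{\lambda>0}\lambda r_\alpha^2(\lambda)\le\rho^2/\alpha$. For
$\alpha<\tilde\varphi^{-1}(\delta)$, we have $\varphi(\alpha)\le\delta^2/\alpha$ and therefore
\[ \sqrt{w(\delta)}\le\sqrt{b(\alpha)}+\frac{\rho\delta}{\sqrt\alpha}
   \le\big(\sqrt{\tilde c}+\rho\big)\frac\delta{\sqrt\alpha}. \]
Letting $\alpha\uparrow\tilde\varphi^{-1}(\delta)$ gives (i).

Assume (i), and put $K=3c/\kappa^2$ and $\hat c=\frac12Kg(K)$. Let $\lambda,v>0$ be such that
$\delta=\sqrt{2\lambda v}$ satisfies $w(\delta)\ge\kappa^2v$. Then
$\kappa^2v\le2c\lambda v/\tilde\varphi^{-1}(\delta)$, so $\tilde\varphi^{-1}(\delta)<K\lambda$.
This gives $2\lambda v=\delta^2\le K\lambda\varphi(K\lambda)$, and thus
$v\le\hat c\varphi(\lambda)$ by~\eqref{eq:hom}. Lemma~\ref{le:test} allows us to take
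$v=e(\lambda)$ and, if $e(2\lambda)>e(\lambda)$, also $v=b(\lambda)$. As there is nothing to
prove when these numbers vanish, we obtain for all $\lambda>0$
\begin{equation}\label{eq:two}
e(\lambda)\le\hat c\varphi(\lambda),\qquad\text{and}\qquad
b(\lambda)\le\hat c\varphi(\lambda)\quad\text{if }e(2\lambda)>e(\lambda).
\end{equation}
Under~\eqref{eq:qual}, the first inequality and Proposition~\ref{pr:exact} give (ii).

Under~\eqref{eq:ratio}, fix $\alpha>0$. If $m((\alpha,\infty))=0$, then
$b(\alpha)\le e(\alpha)\le\hat c\varphi(\alpha)$. Otherwise, let $\beta$ be the first of the
numbers $\alpha,2\alpha,4\alpha,\dots$ with $e(2\beta)>e(\beta)$. Then $m((\alpha,\beta])=0$, and
\eqref{eq:ratio} and~\eqref{eq:two} yield
\[ b(\alpha)\le e(\alpha)+\int_{(\beta,\infty)}\tr_\alpha\dd m
   \le e(\alpha)+C\frac{\varphi(\alpha)}{\varphi(\beta)}\,b(\beta)
   \le(1+C)\hat c\,\varphi(\alpha).\qedhere \]
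\end{proof}

\begin{remark}
The hypotheses of \cite[Proposition~3.3]{AEHS} are \eqref{eq:hom}, \eqref{eq:ratio}, strict
monotonicity of $\varphi$, and a reverse form of~\eqref{eq:ratio} for
$\lambda\le\alpha\le\beta$. So Proposition~\ref{pr:noisy} contains that result. The reverse
inequality is in any case a consequence of~\eqref{eq:q}.

Condition~\eqref{eq:hom} could be left out as well. Indeed, Definition~\ref{de:gen}\,(i) gives
$\tr_\alpha(\alpha/\rho)\ge(1-\sqrt\rho)^2$. Taking $\lambda=\alpha/\rho$ in~\eqref{eq:qual}, or
$\lambda=\beta=\alpha/\rho$ in~\eqref{eq:ratio}, we find
$\varphi(\alpha/\rho)\le D\varphi(\alpha)$ with $D$ independent of $\alpha$. Iteration and the
monotonicity of $\varphi$ then give~\eqref{eq:hom}.
\end{remark}

\begin{example}\label{ex:noisy}
We return to Tikhonov regularisation.
\begin{enumerate}
\item For $\alpha\le\beta\le\lambda$, we have
$\tr_\alpha(\lambda)\le4(\alpha/\beta)^2\tr_\beta(\lambda)$. So \eqref{eq:ratio} holds whenever
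$\varphi(\alpha)/\alpha^2$ is decreasing. For $\varphi(\alpha)=\alpha^{2\nu}$, we get
$\psi(\delta)=\delta^{4\nu/(2\nu+1)}$. The admissible range $\nu\in(0,1]$ includes the saturation
case $\nu=1$, in which \eqref{eq:qual} fails. For the logarithmic rates of
Example~\ref{ex:exact}, the relation $\delta^2=\alpha|\log\alpha|^{-\nu}$ gives
$\psi(\delta)\sim|2\log\delta|^{-\nu}$ as $\delta\to0$.
\item One cannot drop both \eqref{eq:qual} and~\eqref{eq:ratio} while keeping
only~\eqref{eq:hom}. Let $X=Y=\mathbb R$, $L=1$, $y=1$, and $\varphi(\alpha)=\alpha^3$. For fixed
$\alpha$, the largest error at noise level $\delta$ is $(\alpha+\delta)/(1+\alpha)$. Hence
$w(\delta)\le\min\{\delta^2,1\}\le\delta^{3/2}=\psi(\delta)$, and the same bound holds with
supremum and infimum exchanged. But $b(\alpha)=\alpha^2/(1+\alpha)^2$ is not
$\mathcal O(\alpha^3)$.
\end{enumerate}
\end{example}

\section{Link to Variational Inequalities}\label{se:var}

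For H\"older rates, the description of the spectral decay by a variational inequality is due
to~\cite{AEHQS}. Andreev~\cite{And} related it to the $K$-functional of real interpolation, and
the integral in~\eqref{eq:K} below is the square of such a functional.

In this section and the next, $\varphi:[0,\infty)\to[0,\infty)$ is increasing and continuous,
$\nu\in(0,1)$, and $T=\varphi(L^*L)$. We study the condition that, for some $C>0$,
\begin{equation}\label{eq:tail}
e(\lambda)\le C\varphi^{2\nu}(\lambda)\quad\text{for all }\lambda>0.
\end{equation}
For $s>0$, the function $f_s=s^2/(s^2+\varphi^2)$ is decreasing, takes values in $(0,1]$, and
satisfies $\varphi^{2\nu}f_s^\nu\le s^{2\nu}$. By Lemma~\ref{le:cake}, condition~\eqref{eq:tail}
therefore implies
\begin{equation}\label{eq:K}
\int f_s\dd m\le M^2s^{2\nu}\quad\text{for all }s>0,\qquad\text{where }M=\sqrt{C/(1-\nu)}.
\end{equation}

\begin{proposition}[{\cite[Proposition~4.1]{AEHS}}]
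Condition~\eqref{eq:tail} holds for some $C>0$ if and only if, for some $\tilde C>0$,
\begin{equation}\label{eq:var}
\langle\xd,x\rangle\le\tilde C\|Tx\|^\nu\|x\|^{1-\nu}\quad\text{for all }x\in X.
\end{equation}
\end{proposition}

\begin{proof}
As in~\cite{AEHS}, inserting $x=E_{[0,\lambda]}\xd$ in~\eqref{eq:var} gives
$e(\lambda)\le\tilde C\varphi^\nu(\lambda)\sqrt{e(\lambda)}$, and hence~\eqref{eq:tail}.
Conversely, \eqref{eq:K} and the Cauchy--Schwarz inequality yield
\[ \langle\xd,x\rangle=\big\langle f_s^{1/2}(L^*L)\xd,f_s^{-1/2}(L^*L)x\big\rangle
   \le Ms^\nu\big(\|x\|^2+s^{-2}\|Tx\|^2\big)^{1/2}. \]
Choose $s=\|Tx\|/\|x\|$, or let $s\to0$ if $Tx=0$. This is~\eqref{eq:var} with
$\tilde C=\sqrt2M$.
\end{proof}

\section{Link to Approximate Source Conditions}\label{se:dist}

Approximate source conditions, see~\cite{HM,FHM}, prescribe the decay of the distance function
\[ d_\varphi(R)=\inf_{\|\xi\|\le R}\|\xd-T\xi\|,\qquad R>0. \]
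The next statement does not involve the regularisation method. Accordingly, we need neither the
qualification hypothesis nor the condition $\varphi(0)=0$ under which it is proved
in~\cite{AEHS}.

\begin{proposition}[{cf.\ \cite[Proposition~5.3]{AEHS}}]
Condition~\eqref{eq:tail} holds for some $C>0$ if and only if, for some $\tilde C>0$,
\begin{equation}\label{eq:dist}
d_\varphi(R)\le\tilde CR^{-\frac\nu{1-\nu}}\quad\text{for all }R>0.
\end{equation}
\end{proposition}

\begin{proof}
Assume~\eqref{eq:dist}. For every $\xi\in X$, we have
$\|E_{[0,\lambda]}\xd\|\le\|\xd-T\xi\|+\varphi(\lambda)\|\xi\|$, so that
\[ \sqrt{e(\lambda)}\le\tilde CR^{-\frac\nu{1-\nu}}+\varphi(\lambda)R\quad\text{for all }R>0. \]
Choose $R=\varphi^{\nu-1}(\lambda)$, or let $R\to\infty$ if $\varphi(\lambda)=0$. This
is~\eqref{eq:tail} with $C=(\tilde C+1)^2$.

Conversely, assume~\eqref{eq:tail} and put $\xi=T(s^2+T^2)^{-1}\xd$. By~\eqref{eq:K},
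\[ \|\xd-T\xi\|^2+s^2\|\xi\|^2=\int\frac{s^4+s^2\varphi^2}{(s^2+\varphi^2)^2}\dd m
   =\int f_s\dd m\le M^2s^{2\nu}. \]
Hence $d_\varphi(Ms^{\nu-1})\le Ms^\nu$ for all $s>0$, which is~\eqref{eq:dist} with
$\tilde C=M^{1/(1-\nu)}$.
\end{proof}

\section*{Conclusion}

The four equivalences of~\cite{AEHS} rest on two elementary facts. A bound on the spectral tail
controls the integral of a decreasing function through its level sets (Lemma~\ref{le:cake}).
Rescaling one spectral piece of the exact data produces an error that is large for every
regularisation parameter at once (Lemma~\ref{le:test}). The second fact also shows that any rate
for noisy data satisfying~\eqref{eq:hom} forces the corresponding spectral decay, with no
condition linking the rate to the method.

\begin{thebibliography}{9}

\bibitem{AEHS}
V.~Albani, P.~Elbau, M.~V.~de Hoop, and O.~Scherzer.
Optimal convergence rates results for linear inverse problems in Hilbert spaces.
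\emph{Numer. Funct. Anal. Optim.} 37 (2016). arXiv:1511.02950.

\bibitem{And}
R.~Andreev.
Tikhonov and Landweber convergence rates: characterization by interpolation spaces.
\emph{Inverse Problems} 31 (2015). arXiv:1503.05742.

\bibitem{AEHQS}
R.~Andreev, P.~Elbau, M.~V.~de Hoop, L.~Qiu, and O.~Scherzer.
Generalized convergence rates results for linear inverse problems in Hilbert spaces.
\emph{Numer. Funct. Anal. Optim.} 36 (2015). arXiv:1409.7610.

\bibitem{BDES}
R.~Bo\c t, G.~Dong, P.~Elbau, and O.~Scherzer.
Convergence rates of first and higher order dynamics for solving linear ill-posed problems.
\emph{Found. Comput. Math.} 22 (2022). arXiv:1812.09343.

\bibitem{FHM}
J.~Flemming, B.~Hofmann, and P.~Math\'e.
Sharp converse results for the regularization error using distance functions.
\emph{Inverse Problems} 27 (2011), 025006.

\bibitem{HM}
B.~Hofmann and P.~Math\'e.
Analysis of profile functions for general linear regularization methods.
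\emph{SIAM J. Numer. Anal.} 45 (2007), 1122--1141.

\bibitem{HW}
T.~Hohage and F.~Weidling.
Characterizations of variational source conditions, converse results, and maxisets of spectral
regularization methods.
\emph{SIAM J. Numer. Anal.} 55 (2017). arXiv:1603.05133.

\bibitem{Neu}
A.~Neubauer.
On converse and saturation results for Tikhonov regularization of linear ill-posed problems.
\emph{SIAM J. Numer. Anal.} 34 (1997), 517--527.

\bibitem{Pla}
R.~Plato.
Converse results, saturation and quasi-optimality for Lavrentiev regularization of accretive
problems.
\emph{SIAM J. Numer. Anal.} 55 (2017). arXiv:1607.04879.

\end{thebibliography}

\end{document}
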